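# A short proof of Opler's theorem on the major index of pattern-avoiding permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opler proved that the number of permutations of length $n$ that have major index $m$ and avoid a set $\Pi$ of patterns is eventually a polynomial in $n$. He found its degree for every single pattern and for many larger sets. We give a short, self-contained proof of the whole theorem. Permutations are written as words whose letters sum to the major index. One elementary decomposition of these words gives the polynomial and displays its degree, and the degree formula reduces to a greedy choice of positive integers.

## 1. The theorem and previous work

A *descent* of a permutation $\tau$ is an index $i$ with $\tau_i>\tau_{i+1}$. The *major index* is the sum of the descents. A permutation *contains* a pattern $\sigma$ if it has a subsequence in the same relative order as $\sigma$, and otherwise *avoids* it. Let $M_n^m(\Pi)$ be the number of permutations of length $n$ and major index $m$ that avoid every pattern in $\Pi$.

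The *magnitude* of a pattern is $0$ if it has no descent, $j$ if its only descent is $j$, and $\infty$ if it has several descents. The magnitude of $\Pi$ is the least magnitude of a member, or $\infty$ if $\Pi$ is empty.

For a pattern $\sigma$ of magnitude 2, consider three *gaps*: the values below $\sigma_1$, those between $\sigma_1$ and $\sigma_2$, and those above $\sigma_2$. We say that $\Pi$ has a *common gap* if the same one of these three gaps is nonempty in all its patterns of magnitude 2.

For $1\le k\le\infty$, define

> $D_k(m)$ = the greatest length of a list of positive integers that has sum at most $m$ and uses each value fewer than $k$ times.

Thus $D_1(m)=0$, $D_2(m)=\lfloor(\sqrt{8m+1}-1)/2\rfloor$ and $D_\infty(m)=m$.

**Theorem (Opler [10]).** *Let $\Pi$ be any set of patterns, finite or infinite. Let $k$ be its magnitude, and let $m\ge0$.*

**(a)** *There is a polynomial $P$ with $M_n^m(\Pi)=P(n)$ for all large $n$. Write $\deg(m,\Pi)$ for its degree, taken to be $0$ if $P=0$.*

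**(b)** *If $k=0$, then $P=0$. If $k\ge1$, then $\deg(m,\Pi)\le D_k(m)$. In particular, the degree is $0$ when $k=1$.*

**(c)** *If $m<k$, and in particular if $k=\infty$, then $P$ has leading term $n^m/m!$.*

**(d)** *Suppose that every pattern in $\Pi$ has finite magnitude. If $3\le k<\infty$, or if $k=2$ and $\Pi$ has a common gap, then $\deg(m,\Pi)=D_k(m)$.*

**(e)** *For $2\le k<\infty$ and $m\ge1$,*
$$
D_k(m)=\left\lfloor\frac{(d-1)(k-1)}2+\frac md\right\rfloor,
\qquad
d=\left\lceil\frac12\left(-1+\sqrt{1+\frac{8m}{k-1}}\right)\right\rceil .
$$

A single pattern of magnitude 2 has a nonempty gap, so the degree is determined for every single pattern. The statement collects Corollaries 4.5 and 4.14, Theorem 4.12, and Propositions 4.8, 4.11 and 4.13 of [10]. The analogous problem for inversions had been treated by Claesson, Jelínek and Steingrímsson [3].

### The known proof

Opler splits a permutation into a "core" and a "padding profile". For (a), he writes the admissible profiles as a difference of two down-sets and invokes Stanley's theorem [11] on down-sets in $\mathbb N^d$. Part (a) also follows from the general theorem of Kaiser and Klazar [8] on classes of polynomial growth; see also [1, 6, 7].

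For the degree formula I know of no proof other than Opler's. It has three stages:

1. A separate estimate counts the profiles with few large coordinates.
2. The monotonicity of an extended major index under containment reduces the question to an extremal problem on $12\cdots k$-avoiding permutations.
3. That problem is solved by a bound on descent positions, a three-parameter construction and a rounding calculation.

### What is new

The contribution is the proof in Sections 2–4, which uses no outside result.

* One short induction replaces Stanley's theorem, the difference of down-sets and stage 1. It gives the polynomial as a positive sum of binomial coefficients, so the degree can be read off.
* Stage 2 disappears. The major index is a sum of letters, and the upper bound says only that no letter can be chosen $k$ times.
* The construction in stage 3 becomes the deletion of one letter from a greedy word. The closed form (e) plays no part in either bound.

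Several ingredients are known. The encoding comes from MacMahon's work on the major index (see [5]), and its two-letter case is used for pattern avoidance in [9]. The templates below are special peg permutations [6]. Their splitting is a form of the Janet–Stanley decomposition (see [2]), and reading a degree from expansible entries appears in [1]. Choosing separators between long blocks is an idea of Opler's, and the words in our lower bound encode his extremal permutations.

Section 5 is not needed for the theorem. It recovers the other theorems of [10] and adds three statements not made there: an explicit threshold for finite $\Pi$, the necessity of the common gap, and a formula for $\max_{j\le m}\deg(j,\Pi)$ for arbitrary $\Pi$.

## 2. Permutations as words

A *word* is a finite sequence $w=w_1\cdots w_n$ of nonnegative integers, called its letters. Let $\pi(w)$ be the permutation that lists the positions of the largest letter in increasing order, then those of the next largest letter, and so on. Equivalently, for $x<y$,
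$$
x\text{ precedes }y\text{ in }\pi(w)\iff w_x\ge w_y. \tag{1}
$$
By (1), **the patterns contained in $\pi(w)$ are exactly the permutations $\pi(u)$ with $u$ a subsequence of $w$.** Call $w$ *good* if $\pi(w)$ avoids $\Pi$, and *bad* otherwise.

Given a permutation $\tau$, number its maximal ascending runs $0,1,2,\dots$ from right to left. Let $w_x$ be the number of the run containing the value $x$. We call $w$ the *code* of $\tau$; clearly $\pi(w)=\tau$. For example, $38\,|\,7\,|\,124569$ has code $002000120$.

A descent at $i$ contributes $1$ to the run number of each of the first $i$ entries. Hence **the major index is the sum of the letters of the code**, and $M_n^m(\Pi)$ counts the good codes of length $n$ and sum $m$.

A word $w$ is a code if and only if
$$
\text{for each positive letter }c\text{ of }w,\text{ some }c-1\text{ stands to the left of some }c. \tag{2}
$$
Indeed, (2) says that no value is skipped and that $\pi(w)$ descends on passing from the positions of $c$ to those of $c-1$.

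## 3. The polynomial and the upper bound

A *template* is a string of letters and stars $*$ in which any two stars have a positive letter somewhere between them. Its *instances* are the words obtained by replacing each star with a nonempty block of zeros. Different choices of block lengths give different instances.

**Lemma.** *The set of good codes of sum $m$ is the disjoint union of the instance sets of finitely many templates.*

*Proof.* In each code of sum $m$, replace every maximal block of zeros by a star. Only finitely many templates arise, since they have length at most $2m+1$ and letters at most $m$. By (2) all their instances are codes, so their instance sets partition the codes of sum $m$.

It now suffices to partition the good instances of any template into finitely many instance sets. We use induction on its number $s$ of stars. If all instances are good, we are done. Otherwise fix a bad instance, with block lengths $b_1,\dots,b_s$. Discard the instances whose block lengths satisfy $a_i\ge b_i$ for all $i$. They contain the bad instance as a subsequence, so they are bad. If $s=0$, nothing remains.

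Classify the remaining instances by the first $i$ with $a_i<b_i$ and by the value of $a_i$. There are finitely many classes. Each is the instance set of a template with $s-1$ stars: replace the $j$th star by $0^{b_j-1}*$ for each $j<i$, and the $i$th star by $0^{a_i}$. Apply the induction hypothesis to these templates. ∎

**Proof of (a).** Take a template with $q$ letters and $s$ stars, and let $n>q$. It has $\binom{n-q-1}{s-1}$ instances of length $n$ if $s\ge1$, and none if $s=0$. Sum over the templates of the Lemma. ∎

So $P=0$ if none of these templates has a star. Otherwise **$\deg P$ is the largest number of stars in one of them, minus one.**

*Example.* The code of $1324$ is $1010$. For $\Pi=\{1324\}$ and $m=2$, we may take the templates ${*}11$, $1{*}1$, ${*}11{*}$ and ${*}1{*}1$. They give $P(n)=1+1+(n-3)+(n-3)$.

**Proof of (b).** Take a template from the Lemma with $s\ge1$ stars. Choose one positive letter between each two consecutive stars. These $s-1$ *separators* have sum at most $m$.

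If $k$ is finite, some $\sigma\in\Pi$ has a code of the form $0^{a_0}10^{a_1}\cdots10^{a_k}$, with $k$ ones. Suppose that $k$ separators had the same value $c$. Then some instance would have the subsequence $0^{a_0}c\,0^{a_1}\cdots c\,0^{a_k}$, whose permutation is $\sigma$. This is impossible, since all instances are good.

For $k=0$, this argument excludes even a single star, so $P=0$. For $1\le k\le\infty$, each value occurs fewer than $k$ times among the separators, so $s-1\le D_k(m)$. ∎

## 4. The lower bounds and the closed form

**Proof of (c).** If $m=0$, the only code is $0^n$, and it is good. Let $m\ge1$. All the $\binom nm$ words with $m$ ones and $n-m$ zeros are codes, except $1^m0^{n-m}$. They are good, because the patterns they contain have magnitude at most $m<k$. Every other code of sum $m$ has fewer than $m$ positive letters, and there are $O(n^{m-1})$ such words. ∎

From now on in this section, let $2\le k<\infty$ and $h=k-1$. Consider the *greedy sequence*
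$$
\underbrace{1,\dots,1}_{h},\ \underbrace{2,\dots,2}_{h},\ \underbrace{3,\dots,3}_{h},\ \dots
$$
and let $S(\ell)$ be the sum of its first $\ell$ terms. This is the least sum of $\ell$ positive integers with no value used $k$ times. So $L=D_k(m)$ is determined by $S(L)\le m<S(L+1)$.

**Proof of (d).** By (b), it suffices to find $\Omega(n^L)$ good codes of length $n$ and sum $m$.

Suppose that $\pi(w)$ contains a pattern of $\Pi$, of magnitude $j\ge k$. The first $j$ entries $x_1<\dots<x_j$ of the occurrence are followed by an entry smaller than $x_j$. So (1) gives
$$
w_{x_1}\ge\dots\ge w_{x_j}>0. \tag{3}
$$

*Case $k\ge3$.* Take the first $L+1$ terms of the greedy sequence. Their excess $e=S(L+1)-m$ lies between $1$ and the last term, so it equals one of the terms. **Delete one letter $e$.** The resulting word $v$ is weakly increasing, has length $L$ and sum $m$, and uses each value fewer than $k$ times. It skips no positive value, because $h\ge2$.

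Insert zeros into $v$ to form a word of length $n$ that begins with $0$. This can be done in $\binom{n-1}{L}$ ways. Each result is a code by (2). It has no weakly decreasing subsequence of $k$ positive letters, so it is good by (3).

*Case $k=2$.* Write $m=1+2+\dots+L+r$ with $0\le r\le L$. If $r=0$, use $v=12\cdots L$ as above.

Otherwise take the $\binom{n-2}{L}$ words of length $n-1$ that begin with $0$ and whose positive letters are $1,2,\dots,L$, in that order. Insert a new letter $r$

* at the start, if the common gap is the lower one;
* directly after the old $r$, if it is the middle one;
* at the end, if it is the upper one.

(If there are several common gaps, fix one.) We obtain $\binom{n-2}{L}$ distinct codes of sum $m$.

The old positive letters strictly increase, so a subsequence as in (3) must consist of the new letter and one old letter. Thus $j=2$. In the three cases we have $x_1=1$, $x_2=x_1+1$ and $x_2=n$, respectively. In each case no entry can lie in the common gap, so the codes are good. ∎

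**Proof of (e).** Among the first $\ell$ greedy terms, exactly $\max(\ell-jh,0)$ exceed $j$. Therefore
$$
S(\ell)=\sum_{j\ge0}\max(\ell-jh,0)=\max_{d\ge1}\left(d\ell-h\binom d2\right).
$$
So $S(\ell)\le m$ if and only if $\ell\le h(d-1)/2+m/d$ for every $d\ge1$. Passing from $d$ to $d+1$ changes this bound by $h/2-m/(d(d+1))$. The bound is therefore smallest at the least $d$ with $hd(d+1)\ge2m$, which is the $d$ in (e). ∎

This completes the proof of the theorem.

## 5. Complements

### 5.1 The zero–one law

*The ratio $M_n^m(\Pi)/M_n^m(\varnothing)$ tends to $1$ if $m<k$, and to $0$ otherwise* [10, Theorem 4.15].

This follows from (b) and (c), since $D_k(m)<m$ when $1\le k\le m$.

### 5.2 An explicit threshold

*If all patterns in $\Pi$ have length at most $p$, where $p\ge1$, then $M_n^m(\Pi)=P(n)$ for all $n\ge(m+1)p$.*

*Proof.* In each code of sum $m$, replace every maximal block of at least $p$ zeros by $0^{p-1}*$. The instance sets of the resulting templates partition these codes. The instances of one template have the same subsequences of length at most $p$, so they are all good or all bad. Each template has $q\le m+(m+1)(p-1)<(m+1)p$ letters, and the count in the proof of (a) holds for $n>q$. ∎

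### 5.3 The common gap is necessary

*If $k=2$, $\Pi$ has no common gap, and $m$ is not of the form $\binom j2$, then $\deg(m,\Pi)<D_2(m)$.*

*Proof.* Put $L=D_2(m)\ge1$, and suppose that a template from the Lemma has $L+1$ stars.

Suppose that the value of a separator occurs a second time in the template. The two copies cut the template into three parts, at least two of which contain a star. The three parts correspond to the three gaps. Some pattern of magnitude 2 in $\Pi$ has the remaining gap empty, so it occurs in an instance. This is impossible.

Hence the $L$ separators have distinct values, each occurring only once in the template. By (2), a code of sum $m<1+\dots+(L+1)$ has no letter larger than $L$. So the positive letters are exactly $1,\dots,L$, once each, and $m=\binom{L+1}2$, a contradiction. ∎

### 5.4 Arbitrary sets of patterns

The *core* of a pattern with last descent $j$ is the pattern formed by its first $j$ entries. It equals $\pi(u)$, where $u$ is the subsequence of positive letters of its code.

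*If $k\ge1$, then $\max_{j\le m}\deg(j,\Pi)$ is the greatest length of a word $v$ of positive letters, with sum at most $m$, such that $\pi(v)$ avoids the cores of all patterns in $\Pi$.*

For finite $\Pi$, the upper bound is essentially [10, Lemma 4.9].

*Proof.* Apply the Lemma with sum $j\le m$, and let $v$ be the word of separators of a template that has a star. Suppose that a subsequence $v'$ of $v$ gives the core of some $\sigma\in\Pi$. Substitute $v'$ for the positive letters in the code of $\sigma$. The resulting word has permutation $\sigma$ and is a subsequence of an instance, which is impossible. This proves the upper bound.

Conversely, let $v$ be as in the statement, of length $\ell$. Inserting $n-\ell$ zeros in all ways gives $\binom n\ell$ words $w$ with distinct permutations. They are good, since the core of any occurrence would lie among the first $\ell$ entries of $\pi(w)$.

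As $x$ runs along $\pi(w)$, the letters $w_x$ weakly decrease, and they drop at each descent. So the code of $\pi(w)$ is letterwise at most $w$, and the major index is at most $m$. Hence $\sum_{j\le m}M_n^j(\Pi)\ge\binom n\ell$. ∎

Every permutation is $\pi(v)$ for some word $v$ of positive letters. So $\deg(m,\Pi)$ is bounded in $m$ exactly when only finitely many permutations avoid all the cores. The Erdős–Szekeres theorem [4] says that a permutation longer than $(a-1)(b-1)$ contains $12\cdots a$ or $b\cdots21$. Thus the degrees are bounded exactly when the cores include an increasing and a decreasing permutation. This is [10, Proposition 4.10]. (When $k=0$, the empty core counts as both.)

### 5.5 Monotonicity

*If $\sigma$ has a descent, then $M_n^m(\{\sigma\})\le M_{n+1}^m(\{\sigma\})$* [10, Theorem 3.4].

We use Opler's injection, which on codes inserts a single zero.

*Proof.* Write $\sigma$ as $\rho$ followed by the $t$ largest values of $\sigma$ in increasing order, with $t\ge0$ maximal. Then $\rho$ is nonempty and does not end in its maximum.

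Insert a zero into a good code as follows. If $t=0$, put it at the end. Otherwise put it directly before the $t$th zero from the right, or at the start if there is no such zero. The result $w$ is a code with the same sum. The new zero is the $(t+1)$st zero from the right if $w$ has that many, and the leftmost zero otherwise. So the map is injective.

Let $x$ be the position of the new zero. In $\pi(w)$, the entry $x$ is followed by at most $t$ entries, all larger. An occurrence of $\sigma$ must use $x$, either as the last entry of $\rho$ or as one of the final $t$ entries.

In the first case, exactly $t$ entries follow $x$, and all are used. The maximum of the copy of $\rho$ is then larger than $x$ and smaller than all of them. This is impossible, because either $x=n+1$ or $x$ is followed by $x+1$.

In the second case, $x$ lies after and above a copy of $\rho$, so $x\ne1$. Hence exactly $t$ larger entries follow $x$. They complete the copy of $\rho$ to an occurrence of $\sigma$ that does not use $x$, which is again impossible. ∎

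## References

1. M. H. Albert, M. D. Atkinson and R. Brignall, *Permutation classes of polynomial growth*, arXiv:math/0603315.
2. I. Anwar, *Janet's algorithm*, arXiv:0712.0068.
3. A. Claesson, V. Jelínek and E. Steingrímsson, *Upper bounds for the Stanley–Wilf limit of 1324 and other layered patterns*, J. Combin. Theory Ser. A 119 (2012), 1680–1691.
4. P. Erdős and G. Szekeres, *A combinatorial problem in geometry*, Compositio Math. 2 (1935), 463–470.
5. I. M. Gessel, *A historical survey of P-partitions*, arXiv:1506.03508.
6. C. Homberger and V. Vatter, *On the effective and automatic enumeration of polynomial permutation classes*, arXiv:1308.4946.
7. S. Huczynska and V. Vatter, *Grid classes and the Fibonacci dichotomy for restricted permutations*, Electron. J. Combin. 13 (2006), R54.
8. T. Kaiser and M. Klazar, *On growth rates of closed permutation classes*, Electron. J. Combin. 9(2) (2003), R10.
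9. K. Menon and A. Singh, *Dyck paths, binary words, and Grassmannian permutations avoiding an increasing pattern*, arXiv:2212.13794.
10. M. Opler, *Major index distribution over permutation classes*, arXiv:1505.07135 (2015).
11. R. P. Stanley, Problem E2546, Amer. Math. Monthly 82 (1975); solution, 83 (1976).
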